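\documentclass{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A direct construction of bistable wavefronts]{A direct construction of bistable wavefronts in the Gurtin--MacCamy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Griette, Herrera and Kang: the diffusive Gurtin--MacCamy model with an increasing bistable birth function has a traveling wave joining its stable states, and every such wave is strictly decreasing. We replace the unknown speed by a linear function of position, solve the resulting equation by monotone iteration, and let the slope tend to zero. One integration of the limit equation identifies its end states, and a sliding argument gives monotonicity together with uniqueness of the profile and the speed. The sign of the speed and the exponential tails of the wave are also recovered.
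\end{abstract}
\maketitle

\section{Introduction}

A population subject to a strong Allee effect has two stable states, extinction and persistence, and a traveling front between them describes how one displaces the other. For reaction-diffusion equations such fronts are classical \cite{FM}. When fertility and mortality depend on age, one is led to the diffusive version of the model of Gurtin and MacCamy \cite{GM},
\begin{equation}\label{eq:model}
\begin{dcases}
(\partial_t+\partial_a-\partial_{xx})u(t,a,x)=-\mu(a)u(t,a,x), & t,x\in\R,\ a>0,\\
u(t,0,x)=f\left(\int_0^{\infty}\beta(a)u(t,a,x)\dd a\right), & t,x\in\R,
\end{dcases}
\end{equation}
with age $a$, death rate $\mu$, fertility $\beta$, and an increasing bistable birth function $f$.

Waves of speed $c$ correspond to fixed points of a nonlinear convolution operator $Q_c$. Related bistable problems were solved by Lui \cite{Lui} for integral recursions, and by Ermentrout and McLeod \cite{EM} for space-time kernels of product form. Yagisita \cite{Y} and Fang and Zhao \cite{FZ} proved existence theorems for abstract monotone systems. In those theorems the speed acts as a translation. In $Q_c$ it acts through a displacement $ca$ that depends on age, so it changes the shape of the kernel.

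Griette, Herrera and Kang \cite{GHK} recently obtained bistable fronts for \eqref{eq:model}, in the only proof known to us, by introducing a second speed. For every $c$ they apply \cite{FZ} to the recursion $u_{n+1}=Q_c[u_n]$, after checking its counter-propagation hypothesis with the theory of monostable spreading speeds. They use Chen's squeezing method \cite{C} to show that the speed $v(c)$ of this recursion is unique and continuous in $c$. Further estimates of spreading speeds then produce a zero of $v$.

We construct $c$ and the profile at the same time. We first solve
\[
u(x)=Q_{Lx/n}[u](x),
\]
in which the speed has been replaced by the function $Lx/n$. This problem preserves order and is not translation invariant, so plain monotone iteration solves it. Seen from a suitable point, the solutions converge as $n\to\infty$ to a fixed point $\phi$ of some $Q_c$. The identity
\[
\int_\R\big(f(\phi)-\phi\big)\dd x=c\,\bar a\,\big(\phi(-\infty)-\phi(+\infty)\big),
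\]
where $\bar a$ is the mean age at reproduction, then forces $\phi$ to join the two stable states. No second speed, spreading speeds, abstract wave theorem or squeezing is involved. The tools are the theorems of Helly and Fubini and dominated convergence.

The closest antecedent of this construction is Yagisita's proof of \cite[Theorem 4]{Y}, on which \cite{FZ} also builds. He breaks translation invariance by a dilation of space, iterates between barriers, recenters at level points and applies Helly's theorem. We borrow this scheme, but put the perturbation in the parameter $c$; this is what removes the second speed. Integrating a profile equation to find the sign of its speed is a standard device (see \cite{HKNT} for a recent instance), and here it takes the place of the counter-propagation analysis. Our monotonicity proof is a version of the sliding method of Berestycki and Nirenberg \cite{BN}.

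\subsection{Assumptions and main results}

Write $\Pi(a)=\exp(-\int_0^a\mu)$, let $K(a,x)=(4\pi a)^{-1/2}e^{-x^2/(4a)}$ be the heat kernel, and put
\[
H(z)=\int_0^\infty\beta(a)\Pi(a)e^{za}\dd a .
\]

\begin{assumption}\label{as:1}\hfill
\begin{enumerate}[label=(\roman*)]
\item The functions $\beta$ and $\mu$ are bounded and measurable, with $0\le\beta\le\beta^*$ and $\mu\ge\underline\mu>0$ almost everywhere, and $H(0)=1$.
\item The function $f\in C^1([0,1])$ is strictly increasing, its fixed points are exactly $0<\theta<1$, and $f'(0),f'(1)\in(0,1)$.
\end{enumerate}
\end{assumption}

This is the standing assumption of \cite{GHK} without the condition $f'(\theta)>1$, which we do not need. It is in force throughout, and it implies
\begin{equation}\label{eq:sign}
f(s)<s\quad\text{on }(0,\theta),\qquad f(s)>s\quad\text{on }(\theta,1).
\end{equation}
We extend $f$ to $\R$ by its tangent lines at $0$ and $1$. Solutions of \eqref{eq:model} are understood, as in \cite{GHK}, in the form integrated along characteristics.

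\begin{definition}
A pair $(c,U)\in\R\times C(\R,L^1(0,\infty))$ is a \emph{traveling wave} if $U(a,x-ct)$ solves \eqref{eq:model}; that is, if $\phi(x)=\int_0^\infty\beta(a)U(a,x)\dd a$ takes values in $[0,1]$ and
\begin{equation}\label{eq:U}
U(a,x)=\Pi(a)\int_\R K(a,x+ca-y)f(\phi(y))\dd y .
\end{equation}
It \emph{connects the stable equilibria} if $U(a,-\infty)=\Pi(a)$ and $U(a,+\infty)=0$. If it is also monotone in $x$, it is a \emph{bistable wavefront}.
\end{definition}

The first theorem contains \cite[Theorem~1.2]{GHK}, the main existence result of that paper, and adds uniqueness.

\begin{theorem}\label{thm:1}
Under Assumption \ref{as:1}, the model \eqref{eq:model} has a bistable wavefront. Every traveling wave connecting the stable equilibria is strictly decreasing in $x$. All such waves have the same speed and are translates of one another.
\end{theorem}

For completeness we also prove the second result of \cite{GHK}. Its statement about tails requires the following hypothesis from that paper.

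\begin{assumption}\label{as:2}\hfill
\begin{enumerate}[label=(\roman*)]
\item For some $\eps\in(0,1)$, we have $f(s)=f'(0)s+O(s^{1+\eps})$ and $1-f(1-s)=f'(1)s+O(s^{1+\eps})$ as $s\downarrow0$.
\item $H(z)\to\infty$ as $z$ increases to the abscissa of convergence $\Lambda^*\in[\underline\mu,\infty]$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:2}
Under Assumption \ref{as:1}, let $(c,U)$ be a bistable wavefront.
\begin{enumerate}[label=(\roman*)]
\item The speed $c$ has the same sign (positive, zero or negative) as $\int_0^1(f(s)-s)\dd s$.
\item If Assumption \ref{as:2} holds as well, there are $C_0,C_1>0$ such that, for each $a$,
\begin{align*}
U(a,x)&\sim C_0f'(0)\Pi(a)e^{a(\lambda_0^2-c\lambda_0)}e^{-\lambda_0x} &&\text{as }x\to+\infty,\\
\Pi(a)-U(a,x)&\sim C_1f'(1)\Pi(a)e^{a(\lambda_1^2+c\lambda_1)}e^{\lambda_1x} &&\text{as }x\to-\infty.
\end{align*}
Here $\lambda_0$ and $\lambda_1$ are the unique positive roots of $f'(0)H(\lambda^2-c\lambda)=1$ and $f'(1)H(\lambda^2+c\lambda)=1$, respectively.
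\end{enumerate}
\end{theorem}

Section \ref{sec:integral} sets up the integral equation, and Section \ref{sec:fronts} proves that it has exactly one front. These two sections contain all the work for Theorem \ref{thm:1}. Section \ref{sec:tails} treats the tails and is needed only for Theorem \ref{thm:2}(ii). Section \ref{sec:proofs} returns to the model.

\section{The integral formulation}\label{sec:integral}

We use the reduction of \cite{GHK}, writing integrals as expectations. Let $A>0$ be a random variable with density $\beta\Pi$, let $Z$ be an independent standard normal variable, and set
\[
X_c=cA+\sqrt{2A}\,Z,\qquad Q_c[u](x)=\E f\big(u(x+X_c)\big).
\]
Since $\Pi(a)\le e^{-\underline\mu a}$, the mean $\bar a=\E A>0$ is finite. Hence $X_c$ is integrable and $\E X_c=c\bar a$. The variable $-X_c$ has the law of $X_{-c}$, and it has the positive density $G_c(z)=\int_0^\infty\beta(a)\Pi(a)K(a,z+ca)\dd a$. In particular, for bounded continuous $g$,
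\begin{equation}\label{eq:pos}
g\ge0,\quad g\not\equiv0\quad\Longrightarrow\quad \E g(x+X_c)>0\quad\text{for all }x\in\R.
\end{equation}

Call $(c,\phi)$ a \emph{front} if $\phi\colon\R\to[0,1]$ is continuous and
\begin{equation}\label{eq:front}
\phi=Q_c[\phi],\qquad \phi(-\infty)=1,\qquad\phi(+\infty)=0 .
\end{equation}
Monotonicity is not part of this definition. By \eqref{eq:pos}, every front satisfies $0<\phi<1$. Allowing bounded $\phi$ with values outside $[0,1]$ would add nothing, because $\phi=Q_c[\phi]$ gives $\sup\phi\le f(\sup\phi)$ and $\inf\phi\ge f(\inf\phi)$, whence $0\le\phi\le1$.

Formula \eqref{eq:U} can be written as
\begin{equation}\label{eq:U2}
U(a,x)=\Pi(a)\,\E f\big(\phi(x+ca+\sqrt{2a}\,Z)\big),
\end{equation}
and for $U$ of this form we have $\int_0^\infty\beta U\dd a=Q_c[\phi]$ and $0\le U\le\Pi\in L^1$. By dominated convergence, continuity and the limits at $\pm\infty$ pass from $\phi$ to $U$ and back. Thus \eqref{eq:U2} is a one-to-one correspondence between fronts and traveling waves connecting the stable equilibria.

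\subsection{Two properties of the convolution map}

Let $\MM$ be the set of all nonincreasing functions $\R\to[0,1]$. The map $Q_c$ preserves order and commutes with translations. For $u\in\MM$, the number $Q_c[u](x)\in[0,1]$ is nonincreasing in both $x$ and $c$.

\begin{lemma}\label{lem:cont}
If $u_n\in\MM$ converges pointwise to $u$, and $(c_n,x_n)\to(c,x)$, then $Q_{c_n}[u_n](x_n)\to Q_c[u](x)$.
\end{lemma}

\begin{proof}
If $y_n\to y$ and $\eta>0$, then $u_n(y+\eta)\le u_n(y_n)\le u_n(y-\eta)$ for large $n$. So $u_n(y_n)\to u(y)$ whenever $u$ is continuous at $y$. This is almost surely the case for $y=x+X_c$, since $u$ has at most countably many jumps and $X_c$ has a density. Take $y_n=x_n+X_{c_n}$ and apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:balance}
If $\phi\in\MM$ and $\phi=Q_c[\phi]$, then $\phi(\pm\infty)\in\{0,\theta,1\}$ and
\begin{equation}\label{eq:balance}
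\int_\R\big(f(\phi)-\phi\big)\dd x=c\,\bar a\,\big(\phi(-\infty)-\phi(+\infty)\big).
\end{equation}
\end{lemma}

\begin{proof}
Letting $x\to\pm\infty$ in the equation shows that $\phi(\pm\infty)$ are fixed points of $f$. So $F=f\circ\phi\in\MM$ has the same limits as $\phi$, and for every $h\in\R$,
\[
\int_\R\big(F(x)-F(x+h)\big)\dd x=h\,\big(\phi(-\infty)-\phi(+\infty)\big).
\]
Put $h=X_c$ and take expectations. Fubini's theorem applies because the integrand has one sign for each $h$ and $\E|X_c|<\infty$.
\end{proof}

\section{Bistable fronts for the map \texorpdfstring{$Q_c$}{Qc}}\label{sec:fronts}

\begin{proposition}\label{prop:exist}
There is a front $(c,\phi)$ with $\phi$ nonincreasing.
\end{proposition}

\begin{proof}
Fix $0<p<\theta<q<1$. Since $A>0$, the probability $\delta=\PP(X_L<0)=\PP(X_{-L}>0)$ tends to $0$ as $L\to\infty$. By \eqref{eq:sign} we can fix $L>0$ so that $f(p)+\delta\le p$ and $f(q)-\delta\ge q$.

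\smallskip\noindent\emph{Step 1: a speed that depends on position.}
For $n\ge1$ define
\[
T_n[u](x)=Q_{Lx/n}[u](x),\qquad \KK_n=\{u\in\MM: u(-n)\ge q,\ u(n)\le p\}.
\]
The map $T_n$ preserves order and sends $\MM$ into $\MM$. It also sends $\KK_n$ into $\KK_n$, since for $u\in\KK_n$,
\begin{align*}
T_n[u](n)&=\E f\big(u(n+X_L)\big)\le f(p)+\delta\le p,\\
T_n[u](-n)&=\E f\big(u(-n+X_{-L})\big)\ge f(q)-\delta\ge q .
\end{align*}
The set $\KK_n$ has a largest element, equal to $1$ on $(-\infty,n)$ and to $p$ on $[n,\infty)$. Its iterates under $T_n$ therefore decrease pointwise to some $u_n\in\KK_n$. By Lemma \ref{lem:cont}, $u_n=T_n[u_n]$ and $u_n$ is continuous.

\smallskip\noindent\emph{Step 2: passing to a constant speed.}
If $u_n(0)\le\theta$, choose $x_n\in[-n,0]$ with $u_n(x_n)=q$. Otherwise choose $x_n\in[0,n]$ with $u_n(x_n)=p$. Then $\phi_n=u_n(x_n+\cdot)$ and $c_n=Lx_n/n\in[-L,L]$ satisfy
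\[
\phi_n(x)=Q_{c_n+Lx/n}[\phi_n](x).
\]
By Helly's theorem, every sequence in $\MM$ has a pointwise convergent subsequence. So along a subsequence $\phi_n\to\phi\in\MM$ and $c_n\to c$. By Lemma \ref{lem:cont}, $\phi=Q_c[\phi]$ and $\phi$ is continuous. The choice of $x_n$ leaves two possibilities:
\[
\phi(0)=q\ \text{ and }\ c\le0,\qquad\text{or}\qquad\phi(0)=p\ \text{ and }\ c\ge0 .
\]

\smallskip\noindent\emph{Step 3: the end states.}
In the first case the continuous function $f(\phi)-\phi$ is positive at $0$, while its integral is nonpositive by \eqref{eq:balance}. In the second case it is negative at $0$, while its integral is nonnegative. Either way it changes sign, so by \eqref{eq:sign} the function $\phi$ takes values on both sides of $\theta$. As $\phi$ is nonincreasing with limits in $\{0,\theta,1\}$, we get $\phi(-\infty)=1$ and $\phi(+\infty)=0$.
\end{proof}

We now compare an arbitrary front with a monotone one.

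\begin{proposition}\label{prop:unique}
If $(c,\phi)$ and $(c',\psi)$ are fronts and at least one of $\phi,\psi$ is nonincreasing, then $\psi$ is a translate of $\phi$.
\end{proposition}

\begin{proof}
We may assume $c\ge c'$. Put $d=c$ if $\psi$ is nonincreasing, and $d=c'$ otherwise. Monotonicity with respect to the speed gives, in both cases,
\begin{equation}\label{eq:subsuper}
\phi\le Q_d[\phi],\qquad \psi\ge Q_d[\psi].
\end{equation}
Let $m(h)=\sup_x\big(\phi(x+h)-\psi(x)\big)$. This function is continuous because $\phi$ is uniformly continuous, and the limits in \eqref{eq:front} give $m(-\infty)=1$ and $m(+\infty)=0$. For each $k\ge2$ choose $h_k$ with $m(h_k)=1/k$. The supremum is attained at some $x_k$, since the difference vanishes at $\pm\infty$. Using \eqref{eq:subsuper} at $x_k$, and then $\phi(\cdot+h_k)\le\psi+1/k$, we obtain
\[
1\le k\big(Q_d[\psi+1/k]-Q_d[\psi]\big)(x_k)=\E\int_0^1f'\big(\psi(x_k+X_d)+t/k\big)\dd t .
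\]
If $x_k\to+\infty$ or $x_k\to-\infty$ along a subsequence, the right side would tend to $f'(0)<1$ or $f'(1)<1$. So $(x_k)$ is bounded, and we may assume $x_k\to x_*$. Then
\[
\phi(x_k+h_k)=\psi(x_k)+1/k\longrightarrow\psi(x_*)\in(0,1),
\]
so $(h_k)$ is bounded too, and we may assume $h_k\to h$. In the limit, $\phi(\cdot+h)\le\psi$ with equality at $x_*$.

The function $g=f(\psi)-f(\phi(\cdot+h))$ is thus nonnegative, and \eqref{eq:subsuper} gives $\E g(x_*+X_d)\le0$. By \eqref{eq:pos}, $g\equiv0$. Since $f$ is injective, $\psi=\phi(\cdot+h)$.
\end{proof}

\section{Behavior at infinity}\label{sec:tails}

In this section Assumption \ref{as:2} holds. Like \cite{GHK}, we follow the Laplace transform method of Diekmann and Kaper \cite{DK}. The transform of our kernel is integrable on vertical lines, so Fourier inversion can replace the Tauberian theorem used there. We need Landau's theorem \cite[Chapter II, Theorem 5b]{W}: if $g\ge0$ and $\int_0^\infty e^{sx}g(x)\dd x$ has a finite abscissa of convergence $\sigma$, then this function of $s$ has no holomorphic extension to a neighborhood of $\sigma$.

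Fix $c$, and write $\rho=f'(0)$ and
\[
M(s)=\E e^{-sX_c}=\int_\R e^{sz}G_c(z)\dd z=H(s^2-cs).
\]
There is $s^*\in(0,\infty]$ such that $M$ is finite on $[0,s^*)$ and tends to $\infty$ at $s^*$. As $M$ is convex and $M(0)=1$, the equation $\rho M(\lambda)=1$ has exactly one positive root $\lambda=\lambda_0$, and this root is simple.

\begin{proposition}\label{prop:tail}
If $(c,\phi)$ is a nonincreasing front, then $e^{\lambda x}\phi(x)$ has a limit $C_0\in(0,\infty)$ as $x\to+\infty$.
\end{proposition}

\begin{proof}
Write $\widehat g(s)=\int_\R e^{sx}g(x)\dd x$.

\smallskip\noindent\emph{Step 1: the strip of convergence.}
Choose $r\in(\rho,1)$ and $s>0$ with $rM(s)<1$. For some $C$ we have $f(\phi(x))\le r\phi(x)+Ce^{-sx}$ on $\R$. Inserting this $k$ times in $\phi=Q_c[\phi]$ gives
\[
\phi(x)\le r^k+CM(s)e^{-sx}\sum_{j=0}^{k-1}(rM(s))^j,
\]
so $\phi(x)=O(e^{-sx})$. Hence $\sigma=\sup\{s>0:\widehat\phi(s)<\infty\}$ is positive. Next, $f(\phi)\ge\alpha\phi$ for some $\alpha>0$, so Tonelli's theorem gives $\widehat\phi\ge\alpha M\widehat\phi$ on $(0,\sigma)$. Thus $M$ is bounded there, and $\sigma<s^*$.

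\smallskip\noindent\emph{Step 2: the pole.}
By monotonicity, $\phi(x)\le s\widehat\phi(s)e^{-sx}$ for $0<s<\sigma$. So the transform of $R=f(\phi)-\rho\phi=O(\phi^{1+\eps})$ converges absolutely for $0<\operatorname{Re}s<(1+\eps)\sigma$. Transforming the equation gives
\begin{equation}\label{eq:laplace}
\big(1-\rho M(s)\big)\widehat\phi(s)=M(s)\widehat R(s),\qquad 0<\operatorname{Re}s<\sigma .
\end{equation}
This continues $\widehat\phi$ meromorphically across the line $\operatorname{Re}s=\sigma$. By Landau's theorem $\sigma$ is a pole, so $\sigma=\lambda$ and the pole is simple. Its principal part is $C_0/(\lambda-s)$, with $C_0>0$ because $\widehat\phi>0$ on $(0,\lambda)$.

\smallskip\noindent\emph{Step 3: inversion.}
The function $w(x)=\phi(x)-C_0\min\{1,e^{-\lambda x}\}$ has transform
\[
\widehat w(s)=\widehat\phi(s)-\frac{C_0\lambda}{s(\lambda-s)},
\]
which is regular at $\lambda$. Put $\kappa=\lambda^2-c\lambda$, so that $H(\kappa)=1/\rho$ and $\kappa>0$. For $s=t+i\xi$ with $\lambda/2\le t\le\lambda$ we have $\operatorname{Re}(s^2-cs)\le\kappa-\xi^2$, and hence $|M(s)|\le H(\kappa-\xi^2)$. This bound is less than $1/\rho$ for $\xi\ne0$, and at most $\beta^*/(\xi^2-\kappa)$ for $\xi^2>\kappa$. By \eqref{eq:laplace}, $\widehat w$ is therefore continuous and $O((1+\xi^2)^{-1})$ on this closed strip. Fourier inversion gives
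\[
e^{tx}w(x)=\frac1{2\pi}\int_\R e^{-i\xi x}\,\widehat w(t+i\xi)\dd\xi
\]
for $\lambda/2\le t<\lambda$, and then for $t=\lambda$ by dominated convergence. By the Riemann--Lebesgue lemma, $e^{\lambda x}w(x)\to0$ as $x\to+\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $(c,\phi)$ be the front of Proposition \ref{prop:exist}. For $h>0$, applying \eqref{eq:pos} to $g=f(\phi)-f(\phi(\cdot+h))$ gives $\phi(x)>\phi(x+h)$ for all $x$. So $\phi$ is strictly decreasing, and \eqref{eq:U2} defines a bistable wavefront that is strictly decreasing in $x$.

Any traveling wave connecting the stable equilibria comes from a front $(c',\psi)$ through \eqref{eq:U2}. By Proposition \ref{prop:unique}, $\psi$ is a translate of $\phi$. Thus $Q_{c'}[\phi]=\phi=Q_c[\phi]$. Since $f\circ\phi$ is strictly decreasing and $A>0$, this forces $c'=c$. The wave is therefore a translate of the one just constructed.
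\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $(c,\phi)$ be the front corresponding to $(c,U)$, and put $F=f\circ\phi$.

(i) This is the symmetry argument of \cite{GHK} in probabilistic form. Let $Y$ and $Y'$ be independent of each other and of $(A,Z)$, with $\PP(Y>x)=\PP(Y'>x)=F(x)$. Then $F(Y')$ is uniform on $(0,1)$, so $\E\phi(Y')=\int_0^1f^{-1}=1-\int_0^1f$. On the other hand, $\phi=Q_c[\phi]$ gives $\E\phi(Y')=\PP(Y>Y'+X_c)$. Hence
\[
\int_0^1(f(s)-s)\dd s=\frac12-\PP\big(Y-Y'-\sqrt{2A}\,Z>cA\big).
\]
Given $A$, the variable $Y-Y'-\sqrt{2A}\,Z$ has an even, positive density. So the right side has the sign of $c$.

(ii) By Proposition \ref{prop:tail}, $e^{\lambda_0y}F(y)$ is bounded on $\R$ and tends to $C_0f'(0)$ as $y\to+\infty$. Dominated convergence in \eqref{eq:U2} gives, as $x\to+\infty$,
\[
e^{\lambda_0x}U(a,x)\longrightarrow C_0f'(0)\Pi(a)\,\E e^{-\lambda_0(ca+\sqrt{2a}Z)}=C_0f'(0)\Pi(a)e^{a(\lambda_0^2-c\lambda_0)} .
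\]
For the other end, apply this result to $\Pi(a)-U(a,-x)$. It is a bistable wavefront of speed $-c$ for the birth function $1-f(1-s)$, which satisfies the same assumptions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{C} X. Chen, \emph{Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations}, Adv. Differential Equations \textbf{2} (1997), 125--160.

\bibitem{DK} O. Diekmann and H. G. Kaper, \emph{On the bounded solutions of a nonlinear convolution equation}, Nonlinear Anal. \textbf{2} (1978), 721--737.

\bibitem{EM} G. B. Ermentrout and J. B. McLeod, \emph{Existence and uniqueness of travelling waves for a neural network}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 461--478.

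\bibitem{FZ} J. Fang and X.-Q. Zhao, \emph{Bistable traveling waves for monotone semiflows with applications}, J. Eur. Math. Soc. \textbf{17} (2015), 2243--2288.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{GHK} Q. Griette, F. Herrera and H. Kang, \emph{Bistable wavefronts in the Gurtin-MacCamy population model}, arXiv:2609.15853 (2026).

\bibitem{GM} M. E. Gurtin and R. C. MacCamy, \emph{Non-linear age-dependent population dynamics}, Arch. Rational Mech. Anal. \textbf{54} (1974), 281--300.

\bibitem{HKNT} K. Has\'ik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a and S. Trofimchuk, \emph{Bistable wavefronts in the delayed Belousov-Zhabotinsky reaction}, arXiv:2305.07823 (2023).

\bibitem{Lui} R. Lui, \emph{Existence and stability of travelling wave solutions of a nonlinear integral operator}, J. Math. Biol. \textbf{16} (1983), 199--220.

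\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Y} H. Yagisita, \emph{Existence of traveling wave solutions for a nonlocal bistable equation: an abstract approach}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 955--979; theorem numbering as in arXiv:0810.3398.

\end{thebibliography}

\end{document}
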